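\documentclass[11pt]{amsart}
\usepackage{enumerate,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\mult}{\mathrm{mult}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\lct}{\mathrm{lct}}
\newcommand{\PP}{\mathbb{P}}

\title{Dynamic alpha-invariants via extremal divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{We work over $\mathbb{C}$, and all surfaces are projective.}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cheltsov and Martinez-Garcia
that computes $\alpha(S,(1-\beta)C)$ for a smooth del Pezzo surface
$S$, a smooth anticanonical curve $C$ and $\beta\in(0,1]$. We reduce
it to one statement that does not involve $\beta$, and we prove this
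statement using monomial valuations. The case $\beta=1$ is not
assumed.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

Let $S$ be a smooth del Pezzo surface of degree $d=K_S^2$. Fix a
smooth curve $C\in|-K_S|$ and a real number $\beta\in(0,1]$. By an
\emph{anticanonical $\mathbb{R}$-divisor} we mean an effective
$\mathbb{R}$-divisor $D\sim_{\mathbb{R}}-K_S$. Write
$\lct(S,(1-\beta)C;\beta D)$ for the largest $\lambda$ such that
$(S,(1-\beta)C+\lambda\beta D)$ is log canonical. The
$\alpha$-invariant of the log Fano pair $(S,(1-\beta)C)$ is
$$
\alpha\big(S,(1-\beta)C\big)=\inf\Big\{\lct\big(S,(1-\beta)C;\beta D\big)\ \Big|\ D\ \text{is an anticanonical $\mathbb{R}$-divisor}\Big\}.
$$
Its interest comes from the following criterion, due to Tian for
$\beta=1$ and to Jeffres, Mazzeo and Rubinstein in general.

\begin{theorem}[{\cite{Tian}, \cite{JMR}}]
If $\alpha(S,(1-\beta)C)>\frac23$, then $S$ carries a
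K\"ahler--Einstein edge metric with cone angle $2\pi\beta$ along $C$.
\end{theorem}

Cheltsov found the $\alpha$-invariant for $\beta=1$ in \cite{Ch08}.
Cheltsov and Martinez-Garcia then found it for all $\beta$, by showing
that only the following divisors matter.

\begin{definition}
\label{definition:special}
A divisor $B\in|-K_S|$ is \emph{special} if $B=C$, or if each
irreducible component $B_i$ of $B$ is a rational curve with
$-K_S\cdot B_i\leqslant 3$.
\end{definition}

\begin{theorem}[{\cite[Theorem~1.12]{CM}}]
\label{theorem:main}
For all $S$, $C$ and $\beta$ as above,
$$
\alpha\big(S,(1-\beta)C\big)=\inf\Big\{\lct\big(S,(1-\beta)C;\beta B\big)\ \Big|\ B\in|-K_S|\ \text{is special}\Big\}.
$$
\end{theorem}

\begin{remark}
In \cite{CM}, the condition on the components is printed as
$B_i\cong\PP^1$. It has to be read birationally, as it is in
\cite[\S\S2.8--2.10]{CM}. For instance, if $d=\beta=1$, then every
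member of $|-K_S|$ is irreducible of arithmetic genus one, and a
cuspidal member has threshold $\frac56$. The two readings agree when
$d\geqslant 4$.
\end{remark}

The proof in \cite{CM} simplifies the one in the thesis \cite{MG}, and
it is the simplest one we know of. It uses \cite{Ch08} at the points
outside $C$, and a theorem of Cheltsov, Park and Won
\cite[Theorem~1.12]{CPW} when $d\leqslant 3$. In the other cases it
follows a non-log canonical point through up to four blow ups, with
estimates that depend on $\beta$ and on the position of $C$. It also
needs a local inequality from \cite{Ch13}, and an induction on $d$ that
compares the explicit answers in adjacent degrees.

Our goal is to give a proof that needs none of this. Call an
anticanonical $\mathbb{R}$-divisor \emph{extremal} if its irreducible
components are linearly independent in
$\mathrm{Pic}(S)\otimes\mathbb{R}$. Put
$$
\tau=\left\{\aligned
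&1&&\text{if}\ d\leqslant 3,\\
&\tfrac32&&\text{if}\ d=4,\\
&2&&\text{if}\ d\in\{5,6\},\\
&3&&\text{if}\ d\geqslant 7\ \text{and}\ S\not\cong\PP^1\times\PP^1,\\
&4&&\text{if}\ S\cong\PP^1\times\PP^1.
\endaligned\right.
$$
Theorem~\ref{theorem:main} follows by convexity from the next
statement, which is the same for every $C$ and does not mention
$\beta$.

\begin{theorem}
\label{theorem:key}
Let $D$ be an extremal anticanonical $\mathbb{R}$-divisor that is not
special. Then the log pair
$\big(S,(1-\frac1\tau)C+\frac1\tau D\big)$ is log canonical.
\end{theorem}

We prove both theorems in Section~\ref{section:proof}. The explicit
values of $\alpha(S,(1-\beta)C)$ play no role there. We list them in
Section~\ref{section:formulas} and deduce them in
Section~\ref{section:table}.

Besides the classical geometry of del Pezzo surfaces (see
\cite[Chapter~8]{Dolgachev}), we use one local result: on a smooth
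surface, weighted blow ups detect the failure of log canonicity
(Theorem~\ref{theorem:weighted}). Several ideas are borrowed. Passing
to extremal divisors is the convexity trick of \cite[Lemma~2.2]{CPW}
and \cite[Lemma~3.2]{CM}, applied once and for all. Contracting
$(-1)$-curves to reach a simpler surface is used in \cite{Ch08}, and
most of our auxiliary curves appear in \cite{CM}. For $d\leqslant 3$,
Lemma~\ref{lemma:low-degree} is essentially \cite[Theorem~1.12]{CPW},
which we reprove.

\section{Explicit formulas}
\label{section:formulas}

The \emph{degree} of a curve $Z\subset S$ is $-K_S\cdot Z$. A
\emph{conic} or a \emph{cubic} on $S$ is a smooth rational curve of
degree $2$ or $3$. The word \emph{line} is reserved for lines in
$\PP^2$. Denote the infimum in Theorem~\ref{theorem:main} by
$\check\alpha$. The proof of that theorem needs only the following
bounds.

\begin{lemma}
\label{lemma:upper}
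The number $\mu=\beta\check\alpha$ satisfies
\begin{equation}
\label{equation:upper}
\mu\leqslant\beta\quad\text{and}\quad
\mu\leqslant\left\{\aligned
&\tfrac1\tau&&\text{if}\ S\not\cong\PP^1\times\PP^1,\\
&\tfrac{1+2\beta}{6}&&\text{if}\ S\cong\PP^1\times\PP^1.
\endaligned\right.
\end{equation}
\end{lemma}

\begin{proof}
Taking $B=C$, we get $\mu\leqslant\beta$, which settles the case
$d\leqslant 3$. On $\PP^1\times\PP^1$, take $B=2F_1+2F_2$, where $F_1$
is a fibre of one ruling that is tangent to $C$, and $F_2$ is the fibre
of the other ruling through the point of tangency. The second blow up
of this point along $C$ has log discrepancy $1+2\beta-6\mu$ for
$(S,(1-\beta)C+\mu B)$.

In the other cases, let $\pi\colon S\to\PP^2$ be a blow up of $9-d$
points with exceptional curves $E_i$. If $T$ is a sum of three lines
and contains these points, then $\pi^*T-\sum E_i$ is special. We can
choose $T$ to be a triple line if $d\geqslant 7$, to contain a double
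line if $d\in\{5,6\}$, and to have a triple point that is not blown up
if $d=4$. This gives $\mu\leqslant\frac1\tau$.
\end{proof}

We now attach a finite set of numbers to the triple $(S,C,\beta)$.

\subsection{Degree at least five}
\label{subsection:large}
Say that $(\mathrm{T}_k)$ holds if $S$ contains a $(-1)$-curve $L$ and
a smooth rational curve $Z\ne L$ of degree $k$ that meets $C$ only at
the point $L\cap C$. In the row of $S$, take the entries whose
conditions hold.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
S&\text{always}&(\mathrm{T}_1)&(\mathrm{T}_2)&(\mathrm{T}_3)\\ \hline
\PP^2&\frac13,\ \frac{1+3\beta}{9}&&&\\
\PP^1\times\PP^1&\frac{1+2\beta}{6}&&&\\
\mathbb{F}_1&\frac13,\ \frac{1+\beta}{5}&&\frac{1+2\beta}{8}&\\
d=7&\frac13&\frac{1+\beta}{5}&\frac{1+2\beta}{6}&\frac{1+3\beta}{7}\\
d=6&\frac12&\frac{1+\beta}{4}&\frac{1+2\beta}{5}&\\
d=5&\frac12&&&
\end{array}
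$$

\subsection{Degree at most four}
\label{subsection:small}
For each cusp, tacnode or ordinary triple point $P$ of a reduced curve
$B\in|-K_S|$, take the corresponding entry below. The last two columns
refer to the case $P\in C$, and the last one is used when the tangent
line of $C$ lies in the tangent cone of $B$.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
&P\notin C&C\ \text{is transversal}&C\ \text{is tangent}\\ \hline
\text{cusp}&\frac56&\frac{3+2\beta}{6}&\frac{2+3\beta}{6}\\
\text{tacnode}&\frac34&\frac{2+\beta}{4}&\frac{1+2\beta}{4}\\
\text{triple point}&\frac23&\frac{1+\beta}{3}&\frac{1+\beta}{3}
\end{array}
$$

\begin{theorem}[{cf. \cite[Theorem~4.1]{CM}}]
\label{theorem:table}
The number $\beta\,\alpha(S,(1-\beta)C)$ is the minimum of $\beta$ and
the numbers attached to $(S,C,\beta)$.
\end{theorem}

Discarding the redundant entries gives the formulas of \cite[\S2]{CM}.

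\section{Local inequalities}
\label{section:local}

In this section, $S$ is any smooth surface. Let $x,y$ be local
coordinates at a point $P\in S$, and let $s\geqslant 1$ be a rational
number. Put
$$
v_s\Big(\sum c_{ij}x^iy^j\Big)=\min\big\{i+sj\ \big|\ c_{ij}\ne 0\big\},
$$
and extend $v_s$ linearly to divisors using local equations. On
effective divisors, we have
\begin{equation}
\label{equation:compare}
v_1=\mult_P\quad\text{and}\quad v_t\leqslant v_s\leqslant\tfrac{s}{t}\,v_t\quad\text{for}\ 1\leqslant t\leqslant s.
\end{equation}
In particular, $v_s\leqslant s\,\mult_P$. If a curve $Z$ passes through
$P$ and is smooth there, then
\begin{equation}
\label{equation:smooth}
v_s(Z)=\min\{s,k\},\quad\text{where}\ k=\big(Z\cdot\{y=0\}\big)_P\in\{1,2,\ldots,\infty\}.
\end{equation}
For effective divisors $\Omega$ and $\Omega'$ with no common component,
we have
\begin{equation}
\label{equation:Bezout}
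v_s(\Omega)\,v_s(\Omega')\leqslant s\,(\Omega\cdot\Omega')_P.
\end{equation}
Indeed, write $s=q/p$ and pull back by the map $(x,y)=(u^p,w^q)$. The
intersection number gets multiplied by $pq$, and it is at least the
product of the new multiplicities $pv_s(\Omega)$ and $pv_s(\Omega')$.

The following theorem goes back to Varchenko (see
\cite[Theorem~6.40]{KSC}).

\begin{theorem}[{\cite[Theorem~1(ii)]{Kawakita}}]
\label{theorem:weighted}
Let $\Delta$ be an effective $\mathbb{Q}$-divisor such that
$(S,\Delta)$ is not log canonical at $P$. Then some weighted blow up of
$P$ has negative log discrepancy. That is, $v_s(\Delta)>1+s$ for some
local coordinates and some rational $s\geqslant 1$.
\end{theorem}

Let $C\subset S$ be a smooth curve, let $D$ be an effective
$\mathbb{Q}$-divisor with $C\not\subset\Supp(D)$, and let
$\tau\geqslant 1$ be rational. Put
$\Delta=(1-\frac1\tau)C+\frac1\tau D$. Whenever we write $D=bZ+\Omega$,
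the number $b$ is the coefficient in $D$ of the irreducible curve $Z$.

\begin{lemma}
\label{lemma:witness}
Suppose that $(S,\Delta)$ is not log canonical at $P$. Then one can
choose the coordinates and $s$ so that $v=v_s$ and $m=v(D)$ have the
following properties.
\begin{enumerate}[(i)]
\item One has $m>\tau(1+s)-(\tau-1)v(C)\geqslant s+\tau$. In
particular, $\mult_P(D)>1$.
\item If $m\leqslant\tau s$, then $v(C)=s$ and
$m\leqslant(C\cdot D)_P$.
\item Let $D=bZ+\Omega$, where $Z$ passes through $P$ and is smooth
there. If $v(Z)<s$, then $v(\Omega)>s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $v_s$ from Theorem~\ref{theorem:weighted}. If $v_t(\Delta)>1+t$
for some positive integer $t<s$, replace $s$ by the least such integer.
Then $v_s(\Delta)>1+s$, which is (i), and
$$
v_s(\Delta)-v_t(\Delta)>s-t\quad\text{for every positive integer}\ t<s.
$$

Suppose that $t=v(C)<s$. If $t=0$, then $m>\tau s$ by (i). Otherwise
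$t$ is a positive integer and $v_t(C)=v_s(C)$ by
\eqref{equation:smooth}. Then \eqref{equation:compare} gives
$\tau(s-t)<v_s(D)-v_t(D)\leqslant\frac{s-t}{s}m$, so again $m>\tau s$.
Together with \eqref{equation:Bezout}, this proves (ii).

Suppose that $t=v(Z)<s$. By \eqref{equation:smooth}, the number $t$ is
a positive integer, $v_t(Z)=v_s(Z)$ and $v_s(C)-v_t(C)\leqslant s-t$.
Hence $s-t<v_s(\Omega)-v_t(\Omega)\leqslant\frac{s-t}{s}v(\Omega)$,
which proves (iii).
\end{proof}

We call such a valuation $v$ a \emph{witness} for $\Delta$ at $P$, and
we always use $s$ and $m$ as in the lemma. A smooth curve $Z$ through
$P$ is \emph{tangent} to $v$ if $v(Z)\geqslant\min\{2,s\}$. This holds
whenever $Z$ has the same tangent line at $P$ as $\{y=0\}$. If $Z$ is
not tangent to $v$, then $v(Z)=1<s$.

\begin{corollary}
\label{corollary:tangent}
Suppose that $D\sim_{\mathbb{Q}}-K_S$. Let $Z$ be a smooth rational
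curve of degree $e\in\{1,2,3\}$ that is tangent to a witness $v$, and
write $D=bZ+\Omega$. Suppose that $b\leqslant 1$.
\begin{enumerate}[(i)]
\item If $e\leqslant 2$, then $v(Z)=s$ and $m\leqslant bs+2$.
\item If $e=3$, then either $v(Z)=s$ and $m\leqslant bs+3-b$, or
$v(Z)=2$ and $m\leqslant b(s+2)+(1-b)\frac32s$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $Z^2=e-2$, we have $\Omega\cdot Z=2+(1-b)(e-2)$. If $v(Z)<s$,
then $v(Z)$ is an integer, and $2\leqslant v(Z)<\Omega\cdot Z$ by
Lemma~\ref{lemma:witness}(iii) and \eqref{equation:Bezout}. This forces
$e=3$ and $v(Z)=2$. The bounds now follow from \eqref{equation:Bezout},
which gives $m\leqslant b\,v(Z)+s(\Omega\cdot Z)/v(Z)$.
\end{proof}

\section{The proof}
\label{section:proof}

We return to the notation of Section~\ref{section:intro}. Recall that
log canonicity is preserved when we take convex combinations of
boundaries or decrease a boundary.

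\begin{lemma}
\label{lemma:extremal}
Every anticanonical $\mathbb{R}$-divisor is a convex combination of
extremal ones. An extremal divisor $D$ has rational coefficients, and
no other anticanonical $\mathbb{R}$-divisor is supported in $\Supp(D)$.
\end{lemma}

\begin{proof}
The anticanonical $\mathbb{R}$-divisors supported on a given finite set
of curves form a polytope, which is bounded because $-K_S$ is ample.
Its vertices are extremal, since a small multiple of a linear relation
among the components could be both added and subtracted. The second
assertion follows from linear independence.
\end{proof}

From now on, $D$ is extremal and $D\ne C$, so that
$C\not\subset\Supp(D)$. Put
$$
\Delta=\Big(1-\frac1\tau\Big)C+\frac1\tau D.
$$
To prove that $(S,\Delta)$ is log canonical, we take a witness and
contradict Lemma~\ref{lemma:witness}(i), usually by showing that
$m\leqslant s+\tau$.

\begin{remark}
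\label{remark:contraction}
Let $\pi\colon S\to S'$ be a birational morphism to a smooth surface.
Then $S'$ is a del Pezzo surface, and $\pi$ blows up distinct points,
none of which lies on a $(-1)$-curve. We call them the \emph{centres},
and we mark images on $S'$ with a prime. The curve $C'\in|-K_{S'}|$ is
smooth and contains the centres. We have $D=\pi^*D'-\sum E_i$, where
the $E_i$ are the exceptional curves, so $D'$ has multiplicity at least
$1$ at each centre. If every $E_i$ lies in $\Supp(D)$, then $D'$ is
extremal. Finally, $K_S+\Delta=\pi^*(K_{S'}+\Delta')$. So if
$(S,\Delta)$ is not log canonical at $P$, then $(S',\Delta')$ is not
log canonical at $P'$. The number $\tau$ is not changed when we pass
to~$S'$.
\end{remark}

\begin{lemma}
\label{lemma:quadric}
Suppose that $S\cong\PP^1\times\PP^1$ and $D$ is not special. Then
$(S,\Delta)$ and $(S,\frac12D)$ are log canonical.
\end{lemma}

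\begin{proof}
Let $F_1$ and $F_2$ be the two fibres through a point $P$. Since
$D\ne 2F_1+2F_2$, one of them is not in $\Supp(D)$, so
$\mult_P(D)\leqslant 2$. Hence $(S,\frac12D)$ is log canonical by
Theorem~\ref{theorem:weighted}. A witness for $\Delta$ would have
$m\leqslant 2s$, and so $m\leqslant C\cdot D=8$ by
Lemma~\ref{lemma:witness}(ii). Then
$m-s\leqslant\frac{m}{2}\leqslant\tau$, a contradiction.
\end{proof}

In Lemmas~\ref{lemma:classification}--\ref{lemma:quartic}, we assume
that $S\not\cong\PP^1\times\PP^1$. We first deal with large
coefficients.

\begin{lemma}
\label{lemma:classification}
Suppose that $D=bZ+\Omega$ with $b>1$. Then there is a birational
morphism $\pi\colon S\to S'$ with $r$ centres, all lying on $Z'$, such
that $Z'$ is a smooth rational curve of degree $e>r$ and one of the
following holds:
\begin{enumerate}[(a)]
\item $S'\cong\PP^2$, $e=3$ and $D'=3Z'$;
\item $K_{S'}^2=8$, $e\leqslant 4$, the curve $Z'$ is a section of a
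ruling, and $D'=2Z'+(4-e)G$ for a fibre $G$ of this ruling;
\item $S'\cong\PP^2$, $e=6$ and $D'=\frac32Z'$;
\item $K_{S'}^2=8$, $e\leqslant 3$, the curve $Z'$ is a section of a
ruling, and $\Supp(D')$ contains no fibre of this ruling.
\end{enumerate}
\end{lemma}

\begin{proof}
A $(-1)$-curve $L\ne Z$ that meets $Z$ lies in $\Supp(D)$, because
otherwise $1=D\cdot L\geqslant b$. Contract it, and repeat as long as
possible. We obtain a surface $S'$ on which $D'$ is extremal and
$Z'\cdot L\leqslant 0$ for every $(-1)$-curve $L$. Then
$K_{S'}^2\geqslant 8$, since otherwise $-K_{S'}$ would be a
non-negative combination of $(-1)$-curves.

If $S'\cong\PP^2$, then $D'=bZ'$, which gives (a) or (c). Otherwise,
every fibre $G$ of a ruling satisfies
$bZ'\cdot G\leqslant D'\cdot G=2$, so $Z'\cdot G\leqslant 1$. On
$\PP^1\times\PP^1$, the curve $Z'$ is therefore a fibre or has
bi-degree $(1,1)$. On $\mathbb{F}_1$, it is the $(-1)$-curve or a
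section disjoint from it. In each case, $Z'$ is a section of a ruling,
$e\leqslant 4$, and $-K_{S'}\sim 2Z'+(4-e)G$ for the fibres $G$ of this
ruling. If $e=4$ or $\Supp(D')$ contains such a fibre, then (b) holds
by Lemma~\ref{lemma:extremal}. If not, then (d) holds. Finally,
$e-r=-K_S\cdot Z>0$.
\end{proof}

\begin{lemma}
\label{lemma:large-coefficient}
In cases (a) and (b), the divisor $D$ is special and $d\geqslant 5$. In
cases (c) and (d), the log pair $(S,\Delta)$ is log canonical.
\end{lemma}

\begin{proof}
In cases (a) and (b), the divisor $D$ is integral, and $d\geqslant 5$
because $r<e$. Its components are rational curves of degree at most
$3$: if $e=4$, then $S'\cong\PP^1\times\PP^1$, so $r\geqslant 1$.

In cases (c) and (d), suppose that $v$ is a witness for $\Delta'$ at a
point $P'$. We have $\Omega'=0$ in case (c). In case (d), intersecting
with the fibre through $P'$ gives $\mult_{P'}(\Omega')\leqslant 2-b<1$.
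Thus $P'\in Z'$ and $v(Z')=s$ by Lemma~\ref{lemma:witness}(i) and
(iii).

In case (c), we have $m=\frac32s$ and $d=9-r\geqslant 4$. In case (d),
we have $m\leqslant 2s$ and $d=8-r\geqslant 6$. In both cases
$m\leqslant\tau s$, so $v(C')=s$. Since the centres lie in
$C'\cap Z'$, inequality \eqref{equation:Bezout} gives
$$
s\leqslant(C'\cdot Z')_{P'}\leqslant\min\{e,\,e-r+1\}.
$$
Hence $m-s\leqslant\frac12\min\{6,d-2\}\leqslant\tau$ in case (c), and
$m-s\leqslant\min\{3,d-4\}\leqslant\tau$ in case (d). This is a
contradiction.
\end{proof}

In Lemmas~\ref{lemma:two-curves}--\ref{lemma:quartic}, we assume in
addition that \emph{all coefficients of $D$ are at most~$1$}.

\begin{lemma}
\label{lemma:two-curves}
Suppose that $d\geqslant 4$, and $v$ is a witness at the intersection
point $P$ of two $(-1)$-curves, neither of which is tangent to $v$.
Then $m\leqslant s-1+\mult_P(D)\leqslant s+2$.
\end{lemma}

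\begin{proof}
Write $D=a_1L_1+a_2L_2+\Omega$, where $L_1$ and $L_2$ are these curves
and $\Supp(\Omega)$ contains neither. Since $(L_1+L_2)\cdot L_i=0$, we
have $\Omega\cdot(L_1+L_2)=2$, so $\mult_P(\Omega)\leqslant 1$. Now use
$m\leqslant a_1+a_2+s\,\mult_P(\Omega)$.
\end{proof}

\begin{lemma}
\label{lemma:high-degree}
If $d\geqslant 5$, then $(S,\Delta)$ is log canonical.
\end{lemma}

\begin{proof}
Suppose that it is not log canonical at $P$. Let
$\pi\colon S\to\PP^2$ be any birational morphism, and let $v$ be a
witness for $\Delta'$ at $P'$. Then $m>s+2$. Applying
Corollary~\ref{corollary:tangent}(ii) to a line tangent to $v$, we get
$m\leqslant\frac32s$. Thus $\tau<m-s\leqslant\frac{m}{3}$, and
Lemma~\ref{lemma:witness}(ii) gives
$$
3\tau<m\leqslant(C'\cdot D')_{P'}\leqslant 9-n,
$$
where $n$ is the number of centres other than $P'$. This is possible
only if $d=6$ and $P'$ is a centre.

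The six $(-1)$-curves on $S$ split into two triples, each of which can
be contracted to give $\PP^2$. Since $\pi$ was arbitrary, $P$ lies on
two $(-1)$-curves. Now take a witness for $\Delta$ at $P$. Then
$m\leqslant s+2$ by Corollary~\ref{corollary:tangent}(i) or
Lemma~\ref{lemma:two-curves}, a contradiction.
\end{proof}

It remains to treat the case $d\leqslant 4$. Note that if
$B\in|-K_S|$ is not a prime divisor, then each component $Z$ of $B$ is
smooth and rational, because $p_a(Z)=h^0(K_S+Z)=0$.

\begin{lemma}
\label{lemma:integral}
Suppose that $d\leqslant 4$ and $D\in|-K_S|$ is not special. Then
$(S,\Delta)$ is log canonical.
\end{lemma}

\begin{proof}
Since $D$ is not special, it is an irreducible curve of arithmetic
genus one. Let $v$ be a witness at $P$. By convexity, $(S,D)$ is not
log canonical at $P$, so $P$ is a cusp. Then $D$ is rational, and hence
$d=4$. We have $m\leqslant 2s$ and
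$m\leqslant(D\cdot\{y=0\})_P\leqslant 3$. Thus $m\leqslant s+\frac32$,
a contradiction.
\end{proof}

If $D\notin|-K_S|$, then Lemma~\ref{lemma:extremal} shows that
\begin{equation}
\label{equation:missing}
\text{every}\ B\in|-K_S|\ \text{has a component that is not in}\ \Supp(D).
\end{equation}
On the other hand, if $\mult_P(D)>1$, then every $(-1)$-curve through
$P$ lies in $\Supp(D)$.

\begin{lemma}
\label{lemma:low-degree}
Suppose that $D\notin|-K_S|$. Let $P\in S$, and suppose that either
$d\leqslant 3$, or $d=4$ and $P$ lies on no $(-1)$-curve. Then $(S,D)$
is log canonical at $P$, and hence so is $(S,\Delta)$.
\end{lemma}

\begin{proof}
Suppose that $(S,D)$ is not log canonical at $P$. If a $(-1)$-curve
passes through $P$, then it lies in $\Supp(D)$, and we contract it. By
Remark~\ref{remark:contraction}, we may thus assume that
$d\leqslant 4$ and $P$ lies on no $(-1)$-curve. Apply
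Lemma~\ref{lemma:witness} with $1$ in place of $\tau$. We get a witness
$v$ with $m>s+1$.

We claim that if $d=4$, then no conic $Z$ is tangent to $v$. Otherwise,
write $D=bZ+\Omega$. Corollary~\ref{corollary:tangent} gives
$m\leqslant bs+2$, so $b>0$. Since $h^0(-K_S-Z)\geqslant 5-3$, some
$M\in|-K_S-Z|$ contains $P$. It is a conic, because $P$ lies on no
$(-1)$-curve, and $M\cdot Z=2$. By \eqref{equation:missing}, we have
$M\not\subset\Supp(D)$, so $\mult_P(D)\leqslant b+\Omega\cdot M=2-b$.
Adding $m\leqslant(2-b)s$ to $m\leqslant bs+2$, we get
$m\leqslant s+1$. This proves the claim.

Put $w=\frac{ds}{1+s}$. Then $w<d$ and $w\leqslant 1+s$, so the
monomials of weight less than $w$ are among $1,x,\ldots,x^{d-1},y$.
Moreover, $y$ occurs only if $s<d-1$, and $x^{d-1}$ occurs only if
$s>d-1$. So there are at most $d$ such monomials. As $h^0(-K_S)=d+1$,
there is $B\in|-K_S|$ with $v(B)\geqslant w$.

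If $B$ is a prime divisor, then \eqref{equation:missing} and
\eqref{equation:Bezout} give $mw\leqslant ds$, that is,
$m\leqslant s+1$. So the components of $B$ are smooth and rational, and
those through $P$ have degree at least $2$. If $B$ is singular at $P$,
then $d=4$ and $B$ is a sum of two conics through $P$. By the claim,
$s>1$ and $v(B)=2<w$, which is absurd.

Thus $B$ is smooth at $P$. Let $Z$ be its component through $P$, let
$e$ be the degree of $Z$, and write $D=bZ+\Omega$. From
$s\geqslant v(Z)\geqslant w$ we get $s\geqslant d-1$, and hence
$$
s\geqslant v(Z)\geqslant w\geqslant d-1\geqslant e\geqslant 2.
$$
So $Z$ is tangent to $v$, and $e=d-1$ by the claim. Then $B=Z+L$ for a
$(-1)$-curve $L$ with $L\cdot Z=2$. By \eqref{equation:missing}, either
$b=0$ or $1=D\cdot L\geqslant 2b$. Since $v(Z)\geqslant e$,
Corollary~\ref{corollary:tangent} gives
$$
m\leqslant bs+2+(1-b)(e-2)\leqslant s+2b\leqslant s+1,
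$$
a contradiction.
\end{proof}

\begin{lemma}
\label{lemma:quartic}
Suppose that $D\notin|-K_S|$, $d=4$, and $P$ lies on a $(-1)$-curve
$L$. Then $(S,\Delta)$ is log canonical at $P$.
\end{lemma}

\begin{proof}
Let $v$ be a witness at $P$, so that $m>s+\frac32$. Write
$D=aL+\Omega$. Then $a>0$. We first show that
\begin{equation}
\label{equation:tangent-curve}
\text{if}\ L\ \text{is tangent to}\ v,\ \text{then}\ \mult_P(D)>3-a\geqslant 2.
\end{equation}
Indeed, in this case $v(L)=s$ and $m\leqslant as+2$ by
Corollary~\ref{corollary:tangent}. Since $C\cdot L=1$, inequality
\eqref{equation:Bezout} gives $v(C)\leqslant 1$, so $2m>3s+2$ by
Lemma~\ref{lemma:witness}(i). Subtracting, we get $m>(3-a)s$.

Let $\pi\colon S\to\PP^2$ contract the five $(-1)$-curves
$E_1,\ldots,E_5$ that meet $L$. Then $L'$ is a smooth plane conic
through the five centres.

Suppose that $P\in E_i$. Let $M$ be the proper transform of the tangent
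line to $L'$ at $P'$. It is a conic through $P$, and
$L+E_i+M\sim-K_S$. So $M\not\subset\Supp(D)$ by
\eqref{equation:missing}, and $\mult_P(D)\leqslant 2$. Applying
\eqref{equation:tangent-curve} to $L$ and to $E_i$, we see that neither
is tangent to $v$. Then $m\leqslant s+1$ by
Lemma~\ref{lemma:two-curves}, a contradiction.

Thus $\pi$ is an isomorphism near $P$. Intersecting $\Omega$ with the
pull back of a general line through $P'$, we get
$\mult_P(\Omega)\leqslant 3-2a$. So $v(L)=1$ by
\eqref{equation:tangent-curve}. Since
$\mult_P(\Omega)\leqslant\Omega\cdot L=1+a$, we have
$m\leqslant a+(1+a)s\leqslant s+2as$. Hence $as>\frac34$, and
\begin{equation}
\label{equation:quartic}
m>s+\tfrac32>(1-a)s+2.
\end{equation}

Choose a line through $P'$ whose proper transform $Z$ is tangent to
$v$, and let $b$ be the coefficient of $Z$ in $D$. This line contains
at most one centre. Suppose that it contains $\pi(E_i)$. Then $Z$ is a
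conic, so $m\leqslant bs+2$, and $b>1-a$ by \eqref{equation:quartic}.
As $L+Z+E_i\sim-K_S$, it follows from \eqref{equation:missing} that
$1=D\cdot E_i\geqslant a+b>1$, which is absurd.

So $Z$ is a cubic and $L+Z\sim-K_S$. Then $b=0$ by
\eqref{equation:missing}. If $v(Z)=s$, then \eqref{equation:Bezout}
gives $m\leqslant a+\Omega\cdot Z=3-a$, which contradicts
\eqref{equation:quartic}. Otherwise, $m\leqslant\frac32s$ by
Corollary~\ref{corollary:tangent}(ii). Then $m\leqslant C\cdot D=4$ by
Lemma~\ref{lemma:witness}(ii), and $m-s\leqslant\frac{m}{3}<\frac32$, a
contradiction.
\end{proof}

Lemmas~\ref{lemma:quadric}--\ref{lemma:quartic} cover all cases, so
Theorem~\ref{theorem:key} is proved. We now bring back $\beta$.

\begin{lemma}
\label{lemma:beta}
Let $\mu\geqslant 0$ satisfy \eqref{equation:upper}. Suppose that
$(S,\Delta)$ is log canonical. If $S\cong\PP^1\times\PP^1$, suppose
also that $(S,\frac12D)$ is log canonical. Then
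$(S,(1-\beta)C+\mu D)$ is log canonical.
\end{lemma}

\begin{proof}
If $\mu\tau\leqslant 1$, then
$(1-\beta)C+\mu D\leqslant(1-\mu\tau)C+\mu\tau\Delta$. Otherwise,
$S\cong\PP^1\times\PP^1$ and $\frac14<\mu\leqslant\frac12$, and we have
$(1-\beta)C+\mu D\leqslant(2-4\mu)\Delta+(4\mu-1)\frac12D$. In both
cases, the right hand side is a convex combination of log canonical
boundaries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Put $\mu=\beta\check\alpha$, and let $D$ be extremal. If $D$ is
special, then $(S,(1-\beta)C+\mu D)$ is log canonical by the definition
of $\check\alpha$. If not, it is log canonical by
Theorem~\ref{theorem:key} and Lemmas~\ref{lemma:upper},
\ref{lemma:quadric} and \ref{lemma:beta}. By
Lemma~\ref{lemma:extremal}, the same holds for every anticanonical
$\mathbb{R}$-divisor. Thus
$\alpha(S,(1-\beta)C)\geqslant\check\alpha$, and the opposite
inequality is clear.
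\end{proof}

\section{The proof of Theorem~\ref{theorem:table}}
\label{section:table}

By Lemmas~\ref{lemma:upper} and \ref{lemma:extremal}, the number
$\beta\,\alpha(S,(1-\beta)C)$ is the largest $\mu$ satisfying
\eqref{equation:upper} such that
\begin{equation}
\label{equation:pair}
\big(S,(1-\beta)C+\mu B\big)
\end{equation}
is log canonical for all extremal $B$. By Section~\ref{section:proof},
only special $B\ne C$ have to be tested. Moreover,
Lemmas~\ref{lemma:large-coefficient}, \ref{lemma:high-degree} and
\ref{lemma:beta} leave only reduced curves if $d\leqslant 4$, and only
the divisors of types (a) and (b) if $d\geqslant 5$ and
$S\not\cong\PP^1\times\PP^1$. We assume below that $\mu$ satisfies
\eqref{equation:upper}.

\begin{lemma}
Theorem~\ref{theorem:table} holds if $d\leqslant 4$.
\end{lemma}

\begin{proof}
Let $B\in|-K_S|$ be reduced. Either $B$ is irreducible of arithmetic
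genus one, or each component $Z$ is smooth and $Z\cdot(B-Z)=2$. So its
singular points are nodes, cusps, tacnodes and ordinary triple points.
Since $\mu\leqslant\beta$, the pair \eqref{equation:pair} is log
canonical wherever $(S,B)$ is.

At a cusp, tacnode or triple point, choose analytic coordinates in
which $B$ is given by $y^2=x^3$, $y^2=x^4$ or $y^3=x^3$. Let $Y$ be the
blow up with weights $(2,3)$, $(1,2)$ or $(1,1)$, respectively, and let
$E$ be its exceptional curve. The initial forms of $B$ and $C$ are
reduced, so the proper transforms $B_Y$ and $C_Y$ are transversal to
$E$ in the orbifold charts. By convexity,
$(Y,E+(1-\beta)C_Y+\mu B_Y)$ is log canonical near $E$. Hence
\eqref{equation:pair} is log canonical at our point if and only if the
log discrepancy of $E$ is non-negative. Put $k=\mathrm{ord}_E(C)$. In
the three cases, this log discrepancy equals
$$
5-(1-\beta)k-6\mu,\qquad 3-(1-\beta)k-4\mu,\qquad 2-(1-\beta)k-3\mu,
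$$
where $k$ lies in $\{0,2,3\}$, $\{0,1,2\}$ and $\{0,1\}$, respectively.
This gives the table in \S\ref{subsection:small}. For $d=4$, the table
accounts for the bound $\mu\leqslant\frac23$, because of the triple
point found in Lemma~\ref{lemma:upper}.
\end{proof}

\begin{lemma}
Theorem~\ref{theorem:table} holds if $d\geqslant 5$.
\end{lemma}

\begin{proof}
Let the letters $L$, $Q$ and $R$ stand for $(-1)$-curves, conics and
cubics. On $\PP^1\times\PP^1$, the divisors to be tested are
$2Q_1+2Q_2$. On the other surfaces, we read them off from (a) and (b),
noting that at most one centre lies on $G$:
$$
\begin{array}{c|l}
d=9&3R\\
d=8&3Q+2L,\quad 2R+Q\\
d=7&3L_1+2L_2+2L_3,\quad 2Q+2L_1+L_2,\quad 2R+L,\quad 2Q_1+Q_2+L\\
d=6&2L_1+2L_2+L_3+L_4,\quad 2Q+L_1+L_2,\quad 2L_1+Q+L_2+L_3\\
d=5&2L_1+L_2+L_3+L_4
\end{array}
$$
Each of these divisors $B$ has simple normal crossing support, and the
coefficients of $\mu B$ are at most $1$. So only points $P\in C$
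matter.

Near $P$, write $B=b_1Z_1+b_2Z_2$, where $Z_2$ is transversal to $C$
and possibly $b_2=0$. Put $k=(C\cdot Z_1)_P$, which is at most the
degree of $Z_1$, and put $n=kb_1+b_2$. Blowing up $k$ times along $C$
gives a log resolution over $P$. The $j$-th exceptional curve has log
discrepancy $1+j\beta-\mu(jb_1+b_2)$. This expression is affine in $j$
and non-negative for $j=0$. Hence \eqref{equation:pair} is log
canonical at $P$ if and only if
$$
n\mu\leqslant 1+k\beta.
$$

On $\PP^1\times\PP^1$, we have $k\leqslant 2$ and $n\leqslant 2k+2$, so
this follows from \eqref{equation:upper}. On the other surfaces, it
follows from \eqref{equation:upper} whenever $n\leqslant k+\tau$. We go
through the remaining pairs $(k,n)$.

For $d=9$, they are $(3,9)$ and $(2,6)$. The first occurs at an
inflection point of $C$, and its inequality implies that of the second.

For $d=8$, they are $(1,5)$, $(2,6)$, $(3,7)$ and $(2,8)$. The
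inequality $5\mu\leqslant 1+\beta$ is always necessary, since some
divisor $3Q+2L$ has multiplicity $5$ at $L\cap C$. As
$\mu\leqslant\beta$, it implies the next two. The pair $(2,8)$ occurs
exactly when $(\mathrm{T}_2)$ holds.

For $d=7$, they are $(1,5)$, $(2,6)$ and $(3,7)$. For $d=6$, they are
$(1,4)$ and $(2,5)$. In both degrees, the pair with first entry $k$
comes from the $k$-th divisor in the row, and it forces
$(\mathrm{T}_k)$. Conversely, a smooth rational curve of degree $k$ and
another $(-1)$-curve that meets it are always components of such a
divisor. So the pair occurs exactly when $(\mathrm{T}_k)$ holds.

For $d=5$, no pair remains. This gives the table in
\S\ref{subsection:large}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ch08}
I.~Cheltsov, \emph{Log canonical thresholds of del Pezzo surfaces},
Geom. Funct. Anal. \textbf{18} (2008), 1118--1144.

\bibitem{Ch13}
I.~Cheltsov, \emph{Del Pezzo surfaces and local inequalities},
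arXiv:1311.5260.

\bibitem{CM}
I.~Cheltsov, J.~Martinez-Garcia, \emph{Dynamic alpha-invariants of del
Pezzo surfaces}, Int. Math. Res. Not. (2016), no.~10, 2994--3028.
Statements are numbered as in arXiv:1405.5161.

\bibitem{CPW}
I.~Cheltsov, J.~Park, J.~Won, \emph{Affine cones over smooth cubic
surfaces}, J. Eur. Math. Soc. \textbf{18} (2016), 1537--1564;
arXiv:1303.2648.

\bibitem{Dolgachev}
I.~Dolgachev, \emph{Classical algebraic geometry: a modern view},
Cambridge University Press, 2012.

\bibitem{JMR}
T.~Jeffres, R.~Mazzeo, Y.~Rubinstein, \emph{K\"ahler--Einstein metrics
with edge singularities}, Ann. of Math. \textbf{183} (2016), 95--176.

\bibitem{Kawakita}
M.~Kawakita, \emph{Divisors computing the minimal log discrepancy on a
smooth surface}, Math. Proc. Cambridge Philos. Soc. \textbf{163}
(2017), 187--192; arXiv:1606.01611.

\bibitem{KSC}
J.~Koll\'ar, K.~Smith, A.~Corti, \emph{Rational and nearly rational
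varieties}, Cambridge University Press, 2004.

\bibitem{MG}
J.~Martinez-Garcia, \emph{Dynamic alpha-invariants of del Pezzo
surfaces with boundary}, Ph.D. thesis, University of Edinburgh, 2013;
arXiv:1309.1185.

\bibitem{Tian}
G.~Tian, \emph{On K\"ahler--Einstein metrics on certain K\"ahler
manifolds with $c_1(M)>0$}, Invent. Math. \textbf{89} (1987), 225--246.

\end{thebibliography}

\end{document}
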